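\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Dipolar Forces and the Trapping of Electron Spin Waves in Atomic Hydrogen Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a theory of trapped electron spin waves in atomic hydrogen gas that treats identical spin rotation and the dipolar field together, without assuming either to be small. For a wall in a field gradient we derive an exact quantization condition for any damping and wall orientation. It generalizes the Airy condition used to analyze the experiments. We prove that in the undamped limit the trapping energies saturate at high density $n$ instead of falling as $n^{-1/3}$, except for one wall orientation. We also prove saturation in a cylindrical cell with an inhomogeneous field. For high-field seekers trapped in a ring at the side wall, the ground state at high density is a doublet of large angular momentum.
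\end{abstract}

\maketitle

A spin wave can be carried by exchange or by the magnetic field of the spins themselves. In a ferromagnet the two act together, and their competition can place the lowest mode at a finite wavevector \cite{Kalinikos}. In a quantum gas exchange takes the form of Identical Spin Rotation (ISR) in collisions \cite{ISR}, and the dipolar field is usually negligible. Electron spins in dense polarized hydrogen are an exception. The ISR stiffness falls as $1/n$ while the magnetization grows as $n$, so compression shifts the balance toward the dipolar field.

Vainio \textit{et al.} \cite{Vainio12} observed electron spin waves in this gas. They found a ladder of resonances following $n^{-1/3}$ times the zeros of $\mathrm{Ai}'$, and a peak that they assigned to a trap at the side wall of their tube. Later work reached $5\times10^{18}$ cm$^{-3}$ and attributed a narrow line to condensation in the ground state of that trap \cite{Vainio15,Lehtonen18}. These analyses used ISR alone. Dipolar modes without ISR were studied in Ref.~\cite{Walker}. For Fermi liquids, Krotkov, Mineev and Vermeulen \cite{Krotkov} combined the two effects by first-order perturbation theory and by numerical calculation in a sphere. In this letter we obtain three analytic results for the combined problem: (I) an exact solution at a wall, (II) the law that replaces $n^{-1/3}$ at high density, and (III) the high-density behavior in a three-dimensional cell.

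Small transverse magnetization $\psi$ obeys the complex diffusion equation of ISR \cite{ISR,Quality}, to which we add the dipolar field. A wave with wavevector $\mathbf k$ produces the field $-4\pi\mathbf k(\mathbf k\cdot\mathbf m)/k^2$. Its co-rotating part raises the resonance frequency by $2\pi M|\gamma|k_\perp^2/k^2$. The remainder is nonresonant and of relative order $4\pi M/H\sim10^{-5}$. In field units the modes then satisfy
\begin{equation}
\left[-\eta d\,\nabla^2+U(\mathbf r)+b\,Q\right]\psi=E\psi ,\label{model}
\end{equation}
with zero normal derivative at the walls. Here
\[
d=\frac{D_0}{|\gamma|\sqrt{1+\mu^2}},\qquad b=2\pi\mu_Bn,\qquad \eta=e^{-i\theta},
\]
where $D_0$ is the spin diffusion coefficient, $\mu$ is the ISR quality factor, and $\cot\theta=|\mu|$. We write $\sigma=+1$ for low-field seekers and $\sigma=-1$ for high-field seekers. Up to constants, $U=\sigma H(\mathbf r)$ and the frequency is $\sigma|\gamma|\,\mathrm{Re}\,E$, where $H$ is the internal static field. The operator $Q$ extends $\psi$ by zero outside the gas, multiplies its Fourier transform by $\mathbf k\cdot A\mathbf k/k^2$, and restricts the result to the gas. With the field along $\hat{\mathbf z}$,
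\[
A=1-\hat{\mathbf z}\hat{\mathbf z}\quad(\sigma=+1),\qquad
A=\hat{\mathbf z}\hat{\mathbf z}\quad(\sigma=-1).
\]
Reference~\cite{Vainio12} takes $\sigma=-1$, but the two kinetic theories compared in Ref.~\cite{Quality} give opposite signs. We treat both.

The product $w=db$ is independent of density. The measured value $nD_0/|\mu|=1.9\times10^{17}$ cm$^{-1}$s$^{-1}$ \cite{Vainio12} gives $w\approx0.063$ G$^2\mu$m$^2$. In a gradient $G$ the units of length and field are $\lambda=(d/G)^{1/3}$ and $G\lambda$, so the dipolar strength is
\[
\beta=b/(G\lambda)\propto n^{4/3}.
\]
It is about 0.9 at $5\times10^{17}$ cm$^{-3}$ and 4 G/mm, and about 50 at $5\times10^{18}$ cm$^{-3}$ and 1 G/mm.

We begin with result (I), working in these units. The gas fills $x>0$, and the inward normal $\mathbf e$ makes an angle $\alpha\le90^\circ$ with the field axis. The potential is $U=sx$, with $s=+1$ for a binding wall and $s=-1$ for a repelling one. For $s=-1$ we require $\theta>0$. Consider a mode with wavevector $\mathbf q=q\hat{\mathbf q}$ along the wall. As a function of the normal wavenumber $k$, the multiplier of $Q$ is
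\begin{equation}
\frac{P(k)}{k^2+q^2}=a+\frac{c}{q+ik}+\frac{\bar c}{q-ik},\label{partial}
\end{equation}
where $P(k)=(k\mathbf e+\mathbf q)\cdot A(k\mathbf e+\mathbf q)$ and
\[
a=\mathbf e\cdot A\mathbf e,\qquad
c=\tfrac q2(\hat{\mathbf q}+i\mathbf e)\cdot A(\hat{\mathbf q}+i\mathbf e).
\]
Thus $a=\sin^2\alpha$ for $\sigma=+1$ and $a=\cos^2\alpha$ for $\sigma=-1$. Put $E'=E-\eta q^2-\beta a$, $\nu=s\beta c$, and
\[
\Phi(t)=\frac{t^{\nu}}{(2q+t)^{\bar\nu}}
\exp\Big\{s\Big[\frac{\eta(q+t)^3}{3}+E'(q+t)\Big]\Big\}.
\]
The half-plane $\mathrm{Re}\,t>0$ contains two sectors in which $\mathrm{Re}(s\eta t^3)<0$. Let $C_1$ join them at infinity within this half-plane. If $\mathrm{Re}\,\nu>0$, let $C_0$ be a ray from 0 to infinity in one sector. Otherwise let $C_0$ come in along that ray, circle the origin closely, and return. For $\beta c\neq0$, $E$ is an eigenvalue if and only if
\begin{multline}
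\int_{C_0}\!(q+t)\Phi\,dt\int_{C_1}\frac{\Phi}{t}\,dt\\
=\int_{C_1}\!(q+t)\Phi\,dt\int_{C_0}\frac{\Phi}{t}\,dt .\label{exact}
\end{multline}

To prove this we use Eq.~(\ref{partial}) to write Eq.~(\ref{model}) as
\begin{equation}
\begin{gathered}
-\eta\psi''+sx\psi+\beta(cu+\bar cv)=E'\psi,\\
u'+qu=\psi,\qquad -v'+qv=\psi,
\end{gathered}\label{system}
\end{equation}
with $\psi'(0)=u(0)=0$ and square-integrable $\psi,\psi',u,v$. Transform methods for linear field profiles are familiar from ferrites \cite{Ferrite}. Here we set
\[
(\psi,u,v)=\int_{C_i}\Big(1,-\frac1t,\frac1{2q+t}\Big)e^{-(q+t)x}\Phi\,dt .
\]
Integration by parts reduces the system to
\[
s\Phi'/\Phi=\eta(q+t)^2+E'+\beta c/t-\beta\bar c/(2q+t),
\]
which our $\Phi$ satisfies. The two solutions are independent. By steepest descent the $C_1$ solution is nonzero and decays as $\exp(-\mathrm{const}\,x^{3/2})$. By Watson's lemma the $C_0$ solution has $u\sim\mathrm{const}\,x^{-\nu}e^{-qx}$ with a nonzero constant.

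There is no third square-integrable solution. Let $(\tilde\psi,\tilde u,\tilde v)$ solve the system for $-\mathbf q$, in which $c$ and $\bar c$ are interchanged. Differentiation shows that
\[
\eta(\psi'\tilde\psi-\psi\tilde\psi')+\beta(cu\tilde v-\bar cv\tilde u)
\]
is constant. It is a nondegenerate pairing of two four-dimensional solution spaces, and it vanishes when both solutions are square integrable. The system for $-\mathbf q$ has two such solutions, so ours has at most two. Imposing $\psi'(0)=u(0)=0$ on their span gives Eq.~(\ref{exact}).

When $\beta c=0$, and in particular at $q=0$, the problem reduces to the known complex Airy equation \cite{Airy}. Let $-\xi_j$ and $-\xi_j'$ be the zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$. Then
\begin{equation}
E_j'=\xi_j'\times
\begin{cases}e^{-i\theta/3},&s=+1,\\ e^{-i(2\pi+\theta)/3},&s=-1.\end{cases}\label{ladder}
\end{equation}
This explains why the Airy fit of Ref.~\cite{Vainio12} can succeed at $\beta\approx1$: at $q=0$ the dipolar field shifts all levels equally.

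The $q=0$ modes need not be the lowest ones, however. From now on we take a binding wall and the undamped limit $\theta=0$ used in Ref.~\cite{Vainio12}. At fixed $\beta$,
\begin{multline}
E_j(\mathbf q)=\xi_j'+\beta a+\frac{\beta q}{2}(\hat{\mathbf q}\cdot A\hat{\mathbf q}-a)\Big(\int_0^\infty\!\psi_j\,dx\Big)^2\\
+O(q^2\ln^2q),\label{cone}
\end{multline}
where $\psi_j$ is the real normalized mode at $q=0$. Indeed, the kernel of $\psi\mapsto cu+\bar cv$ is bounded by $\frac q2e^{-q|x-x'|}$. With weights $(1+x)^{-1/2}$ on both sides its Hilbert--Schmidt norm is $O(q|\ln q|)$. It is therefore a form perturbation of that size, and its expectation value gives Eq.~(\ref{cone}). The smallest value of $\hat{\mathbf q}\cdot A\hat{\mathbf q}-a$ is $\cos2\alpha$ for $\sigma=+1$ and $-\cos^2\alpha$ for $\sigma=-1$. Hence at every density the ground state has $q\ne0$ if $\alpha>45^\circ$ for low-field seekers, or if $\alpha<90^\circ$ for high-field seekers.

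Next we turn to result (II), the bottom of each band for strong dipolar coupling. Define
\[
B=\beta a,\qquad \kappa_j=(\xi_j/3)^{3/8}B^{1/8},
\]
and let $\tau=\sin\alpha$ for $\sigma=+1$ and $\tau=1$ for $\sigma=-1$. For each $j$, as $B\to\infty$ and uniformly in the wall orientation,
\begin{equation}
\min_{\mathbf q}E_j(\mathbf q)=4\kappa_j^2-\frac{\tau}{\kappa_j}+O(B^{-1/2}\ln^2B).\label{twoterm}
\end{equation}
In physical units the leading term is
\begin{equation}
4(\xi_j/3)^{3/4}\,(a\,w\,G^2)^{1/4}.\label{saturation}
\end{equation}
It contains neither the density nor the zeros of $\mathrm{Ai}'$. For $a=1$ and $G=1$ G/mm the lowest band bottom tends to about 50 mG, whereas ISR alone gives 6 mG at $5\times10^{18}$ cm$^{-3}$. The zeros of $\mathrm{Ai}$ appear because the dipolar field pins the wave at the wall. Such pinning is known in magnetic stripes \cite{Pinning}, and a similar balance of energies selects the buckling mode of thin films \cite{Otto}.

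The proof rests on a substitution that makes the energy local. Since $E_j(0)=\xi_j'+B$, only $q>0$ matters. Complete the square,
\[
P(k)=a(k-p)^2+P_0 .
\]
With $\mathbf K=p\,\mathbf e+\mathbf q$ and $\kappa=|\mathbf K|$ we have $P_0=\mathbf K\cdot A\mathbf K\geq0$. Take $u$ from Eq.~(\ref{system}) and write $u=e^{ipx}g$. Then $g(0)=0$ and $\psi=e^{ipx}[g'+(q+ip)g]$. Put $J=\mathrm{Im}(\bar gg')$ and $r=g''+(q+2ip)g'$. Plancherel's theorem and integration by parts give
\begin{align}
\beta\langle\psi,Q\psi\rangle&=B\|g'\|^2+\beta P_0\|g\|^2,\nonumber\\
|\psi|^2&=|g'|^2+\kappa^2|g|^2+q(|g|^2)'+2pJ,\nonumber\\
\|\psi'\|^2+q^2\|\psi\|^2&=\kappa^4\|g\|^2+4p\kappa^2\!\int\!J\,dx\nonumber\\
&\quad+(\kappa^2+p^2)\|g'\|^2+\|r\|^2.\label{identities}
\end{align}
Let $h_V$ be the energy form with a potential $V(x)$ in place of $x$, and put $W=2\kappa^2+V-E$. Adding these identities yields
\begin{multline}
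h_V-E\|\psi\|^2=\int\Big\{(B+\kappa^2+p^2+V-E)|g'|^2+2pWJ\\
+\big[\kappa^2(\kappa^2+V-E)-qV'+\beta P_0\big]|g|^2+|r|^2\Big\}dx.\label{form}
\end{multline}
The term in $J$ can be removed by a change of phase. For any $B'>0$ and $f=g\exp(ip\int_0^xW/B')$,
\begin{equation}
B'|g'|^2+2pWJ=B'|f'|^2-p^2W^2|f|^2/B'.\label{gauge}
\end{equation}

For the upper bound choose $\mathbf K$ in the null space of $A$, with $\kappa=\kappa_j$ and $q=\tau\kappa$. This means $\mathbf K\parallel\hat{\mathbf z}$ for $\sigma=+1$, and $\mathbf K\perp\hat{\mathbf z},\mathbf e$ for $\sigma=-1$. Take $V=x$, $B'=B$ and $\ell=(B/\kappa^2)^{1/3}$. Let $f$ range over the span of the first $j$ Dirichlet eigenfunctions of $-\ell^3\partial_x^2+x$, whose largest eigenvalue is $\xi_j\ell=3\kappa_j^2$. For $E=O(B^{1/4})$, the terms $(\kappa^2+p^2+x-E)|g'|^2$ and $|r|^2$ integrate to $O(B^{-1/4})\|f\|^2$, because $\ell$ and $\kappa^2$ are both of order $B^{1/4}$. So Eq.~(\ref{form}) is at most
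\[
\kappa_j^2\big[4\kappa_j^2-\tau/\kappa_j-E+O(B^{-1/2})\big]\|f\|^2 ,
\]
and the min-max principle gives the upper bound.

For the lower bound take any $\mathbf q$ with $E=E_j(\mathbf q)\le4\kappa_j^2+1$. Let $\psi$ be a normalized combination of the first $j$ modes. Its dipolar energy is at most $E$, so
\[
\|g'\|\le\delta\equiv(E/B)^{1/2}=O(B^{-3/8}),\qquad
\big|\kappa\|g\|-1\big|\le\delta .
\]
By the last identity in Eq.~(\ref{identities}) its exchange energy is at least $\kappa^2/2$ for large $B$, whence $\kappa^2\le2E$. At least half of $\|\psi\|^2$ lies in $x<2E$, where the norm of $g$ is at most $2E\delta$. Hence $2^{-1/2}\le(2E\kappa+1)\delta$. Together these bounds show that $\kappa$ is of order $B^{1/8}$.

Now lower the potential to $V=\min(x,X)$ with $X=B^{1/4}\ln B$, so that $W=O(X)$ and $V'\le1$. In Eq.~(\ref{form}) drop the nonnegative terms $(\kappa^2+p^2+V)|g'|^2$ and $|r|^2$, and apply Eq.~(\ref{gauge}) with $B'=B-E$. On a $j$-dimensional space of functions with $f(0)=0$ we obtain
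\begin{multline*}
\int\Big(\frac{B'}{\kappa^2}|f'|^2+V|f|^2\Big)dx\\
\le\Big[E-\kappa^2+\frac{q-\beta P_0}{\kappa^2}+O\Big(\frac{X^2}{B}\Big)\Big]\|f\|^2 .
\end{multline*}
The low eigenfunctions of the operator on the left decay as $\exp[-\mathrm{const}(x/\ell)^{3/2}]$ up to $x=X$. Truncating the potential therefore changes its $j$th level by less than any power of $1/B$. Replacing $B'$ by $B$ changes that level by $O(B^{-1/2})$. By the min-max principle,
\begin{equation}
E\ge\kappa^2+\xi_j\Big(\frac{B}{\kappa^2}\Big)^{1/3}-\frac{q-\beta P_0}{\kappa^2}-O(B^{-1/2}\ln^2B).\label{lower}
\end{equation}
For $\sigma=-1$ we use $q\le\kappa$ and $P_0\ge0$. For $\sigma=+1$, let $\phi$ be the angle between $\mathbf K$ and $\hat{\mathbf z}$. Then $P_0=\kappa^2\sin^2\phi$ and $q\le\kappa(\sin\alpha+\sin\phi)$. In both cases
\[
(q-\beta P_0)/\kappa^2\le\tau/\kappa+1/(4\beta\kappa^2),
\]
and the last term is $O(B^{-5/4})$. The sum of the first two terms in Eq.~(\ref{lower}) has its minimum $4\kappa_j^2$ at $\kappa_j$ and second derivative at least 2. It is thus at least $4\kappa_j^2+(\kappa-\kappa_j)^2$. Finally $|1/\kappa-1/\kappa_j|=O(B^{-1/4})|\kappa-\kappa_j|$, so minimizing over $\kappa$ costs only $O(B^{-1/2})$. This proves Eq.~(\ref{twoterm}).

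Equation~(\ref{twoterm}) excludes $a=0$, which for $\sigma=-1$ is the side wall where the trap of Ref.~\cite{Vainio12} lies. Result (III) covers this case and does not assume a flat wall or a linear field. We return to physical units and consider a tube of radius $R$ and length $L$ along the field. We let $n\to\infty$, that is $d\to0$ at fixed $w$, with a fixed continuous profile $U$. For $\sigma=-1$ we take $U$ to be axially symmetric.

Divide the tube into slices $Y$. These are the horizontal discs for $\sigma=+1$ and the vertical chords for $\sigma=-1$. Define
\begin{equation}
F(w)=\inf_{Y}\inf_{g}\Big\{2\sqrt w\,\|\nabla g\|+\int_YU|g|^2\Big\},\label{F}
\end{equation}
where $g$ is normalized on $Y$ and vanishes on its boundary. Let $F_R(w)$ be the same infimum for a chord on the side wall. Let $E_0$ be the lowest level, and $E_0^{(m)}$ the lowest level with angular momentum $m$. For low-field seekers
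\begin{equation}
\lim E_0=F(w).\label{plus}
\end{equation}
For high-field seekers, with $c_0=2\sqrt2-2\approx0.83$,
\begin{gather}
\lim E_0^{(m)}=F(w)\quad\text{for each fixed }m,\label{sector}\\
F(w/2)\le\liminf E_0\le\limsup E_0\le F_R(c_0w).\label{minus}
\end{gather}

To derive these relations write the tube as $Y\times Y'$. The multiplier of $Q$ is then $k_Y^2/(k_Y^2+k'^2)$. For the upper bounds in Eqs.~(\ref{plus}) and (\ref{sector}) take $\psi=g\chi e^{ikz}$ or $\psi=g\chi e^{ik\rho+im\varphi}$, respectively. Here $g$ is smooth with compact support in $Y$, $\chi$ is a smooth bump in $z$ or $\rho$ near the chosen slice and away from the walls and the axis $\rho=0$, and $dk^2=t$ is fixed. The exchange energy tends to $t$. For any $\epsilon>0$, integration by parts shows that the Fourier weight at $|k'|<(1-\epsilon)k$ falls faster than any power of $k$. The dipolar energy is therefore asymptotically at most $(w/t)\|\nabla g\|^2$. Narrowing $\chi$ and minimizing over $t$ gives $F(w)$.

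For the upper bound in Eq.~(\ref{minus}) take the surface wave $\psi=g(z)f$, with $f\propto\rho^Ne^{im\varphi}$ normalized on the disc and $N,m>0$. The planar Green function of harmonic $m$ is $(\rho_</\rho_>)^m/2m$, and direct integration gives
\begin{align*}
\|\nabla f\|^2&=\frac{(N^2+m^2)(N+1)}{NR^2},\\
\langle f,(-\nabla^2)^{-1}f\rangle&=\frac{R^2(N+1)}{m(N+m+2)(N+2)} .
\end{align*}
The dipolar energy is at most $b\|g'\|^2$ times the second expression. Let $N,m\to\infty$ with $N/m\to\sqrt2-1$ and $d\|\nabla f\|^2\to t$. The product of the two expressions tends to $c_0$, and $f$ concentrates at $\rho=R$. The limiting energy is at most $t+(c_0w/t)\|g'\|^2+\int U(R,z)|g|^2dz$, which gives $F_R(c_0w)$.

For the lower bounds fix a wavenumber cutoff $\Lambda$. Let $\Pi_\Lambda$ be the multiplier $\min(k_Y^2,\Lambda^2)$ restricted to $Y$. Let $T=-d\nabla_{Y'}^2$ with reflecting walls. We use
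\[
\frac{k_Y^2}{k_Y^2+k'^2}\ge\frac{\min(k_Y^2,\Lambda^2)}{\Lambda^2+k'^2}.
\]
The expectation of $(\Lambda^2+k'^2)^{-1}$ in a function $f$ on $Y'$ is the supremum of $2\mathrm{Re}\langle\phi,f\rangle-\|\nabla\phi\|^2-\Lambda^2\|\phi\|^2$ over functions $\phi$ on the whole line or plane. Suppose that each $\phi$ on $Y'$ has an extension for which
\[
\|\nabla\phi\|^2+\Lambda^2\|\phi\|^2\le c_1\|\nabla\phi\|_{Y'}^2+C\|\phi\|_{Y'}^2 ,
\]
with $C$ independent of $d$. The restricted resolvent is then at least $(c_1T/d+C)^{-1}$.

On an interval, or for one angular harmonic on the disc, any $c_1>1$ is allowed. One extends by the boundary values times fixed functions, and uses the trace inequality $|\phi|_{\rm wall}^2\le\epsilon\|\nabla\phi\|^2+C_\epsilon\|\phi\|^2$. On the disc in general any $c_1>2$ is allowed. One extends by the inversion $\rho\to R^2/\rho$, which preserves the Dirichlet integral, and cuts off smoothly. Dropping the exchange energy along $Y$, we find for small $d$ that the operator in Eq.~(\ref{model}) is at least
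\begin{equation}
T+(w/c_1)\,\Pi_\Lambda\otimes(T+1/\Lambda)^{-1}+U.\label{comparison}
\end{equation}

Now take a smooth partition $\sum_i\chi_i^2=1$ on $Y'$, independent of $d$ and radial when $Y'$ is the disc. Localizing $T$ costs $O(d)$. Localizing the second term costs $O(\sqrt d)$, since this is the order of $\|[\chi_i,(T+1/\Lambda)^{-1}]\|$ and $\Pi_\Lambda$ is bounded. On each piece we replace $U$ by its values on one slice, with an error that vanishes as the partition is refined. The resulting operator commutes with $T$, so $T$ can be replaced by a number $t\ge0$. Minimizing over $t$ bounds the lower limit of the level from below by
\[
\inf_{Y,\,\|g\|=1}\Big\{2\sqrt{(w/c_1)\langle g,\Pi_\Lambda g\rangle}+\int_YU|g|^2\Big\}-\frac1\Lambda .
\]
As $\Lambda\to\infty$, near-minimizers have bounded $\langle g,\Pi_\Lambda g\rangle$. They have bounded support and uniformly small Fourier tails, so a subsequence converges in $L^2$, and the slices can be chosen to converge too. By Fatou's lemma the limit, extended by zero, has a square-integrable gradient. It therefore vanishes on the boundary of $Y$, and the bound becomes $F(w/c_1)$. The function $F$ is concave in $\sqrt w$ and hence continuous. Letting $c_1$ decrease to 1 or 2 completes the proof of Eqs.~(\ref{plus})--(\ref{minus}).

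Two consequences follow. First, with ISR alone $E_0$ tends to $\min U$, but with the dipolar field a gap remains for both signs. For $\sigma=+1$ it is at least $2\times2.405\sqrt w/R$, about 5 mG in a tube of 0.5 mm diameter. For $\sigma=-1$ it is at least $\pi\sqrt{2w}/L$.

Second, suppose that $\sigma=-1$ and that the optimal chord in Eq.~(\ref{F}) lies on the wall, as one expects for the ring-shaped trap of Refs.~\cite{Vainio12,Vainio15}. Then $F=F_R$. Since $\|g'\|\ge\pi/L$, for every fixed $m$
\begin{equation}
\liminf\big(E_0^{(m)}-E_0\big)\ge2(1-\sqrt{c_0})\,\pi\sqrt w/L>0 .
\end{equation}
The angular momentum of the ground state must therefore grow without bound. Reflection symmetry pairs $m$ with $-m$, so the ground level is at least doubly degenerate. An axially symmetric drive cannot excite it in linear response.

We note the limits of these results. They are statements about the linear model (\ref{model}), and results (II) and (III) neglect damping. The profile $U$ includes the static demagnetizing field, whose variation must be compensated if $U$ is to stay fixed under compression. Result (III) has no error estimate, so it does not show that the experiments of Ref.~\cite{Vainio15} had reached the doublet regime.

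We also leave the sign $\sigma$ open, although Eq.~(\ref{ladder}) bears on it. At $|\mu|=8$ the ratio of half-width to offset is 0.04 at a binding wall and 1.6 at a repelling wall, where the $q=0$ levels overlap. The ladder of Ref.~\cite{Vainio12} was seen with the field minimum at the top wall, which points to $\sigma=+1$. The peak at the field maximum points to $\sigma=-1$.

In this work we have solved the wall problem for spin waves with ISR, damping and dipolar forces, and determined the high-density behavior of trapped modes. The Airy ladder survives at zero wavevector along the wall, but in general it does not contain the ground state. The trapping energy saturates at a value set by the product of stiffness and magnetization. A drive that supplies momentum along the wall could test Eq.~(\ref{saturation}), and could search for the rotating doublet in which high-field-seeking magnons would be expected to condense.

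\end{document}
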